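# Reconstructing general spherically symmetric black holes from the observational redshift of a single orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the inverse problem for the observational frequency shift in a general static and spherically symmetric background. We prove that the redshift curve of one emitter on a nonresonant eccentric geodesic determines all the metric functions between its periapsis and apoapsis, and we give them in closed form. No field equations, parametrized metric or astrometry are used, and the nonzero inclination is itself recovered. We then prove the analogous result for a disk of circular emitters, which may be warped and need not move on geodesics. In both cases the data also fix the conformal geometry out to infinity, and we identify exactly what they leave free. As an example, we obtain the redshifted mass and the conformal factor of a nonsingular black hole in conformal gravity from frequency shifts alone.

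## I. Introduction

Light from orbiting matter is among the most direct probes of the geometry around a black hole. The gravitational redshift and the periapsis advance of the star S2 have both been detected [1], and megamaser disks provide precise rotation curves in several galactic nuclei. It is natural to ask how much of the spacetime such measurements determine.

Herrera-Aguilar and Nucamendi [2] and Banerjee *et al.* [3] expressed the Kerr parameters through the redshift and blueshift of circular emitters. Martínez-Valera, Momennia and Herrera-Aguilar [4] extended the method to a general static and spherically symmetric metric. Their main formula gives the two shifts of tangentially emitted photons from an edge-on circular geodesic in terms of $g_{tt}$, $g_{\varphi\varphi}$ and their derivatives. It does not contain $g_{rr}$, and inverting it for the mass requires a metric model and the orbital radius.

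Later work added the redshift rapidity and arbitrary orbital positions in the Schwarzschild case [5,6], as well as receding observers at finite distance [7]. Övgün, Pantig and Saavedra [8] included arbitrary local emission angles, peculiar motion and plasma, leaving aside the problem of connecting the emitter to the observer. The product of the two tangential shifts gives the lapse at the emitter [9].

Other reconstructions recover part of the metric or need further data. Rotation curves give $g_{tt}$ [10], and the second potential has been obtained by adding weak lensing [11]. The recent Abel inversion of the deflection angle in Ref. [12] yields a metric after imposing $g_{tt}g_{rr}=-1$ in the areal gauge. Redshift curves of eccentric orbits have been inverted for orbital and relativistic parameters within a prescribed family of metrics [13,14]. The general theorem of Ref. [15] determines a conformal class, using an open set of sources and a family of observers.

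Here we show that the time dependence of the frequency shift, recorded by one observer, determines the full metric, including $g_{rr}$. One eccentric geodesic suffices (Theorem 1), as does a continuous family of circular orbits (Theorem 2). To our knowledge, neither uniqueness statement has been obtained before.

The paper is organized as follows. Section II describes the background, and Sec. III treats the emitters and the light rays. Section IV gives the frequency shift along the whole orbit. Section V contains the reconstruction theorems, which Sec. VI applies to conformal gravity. We close with a discussion.

## II. Spacetime configuration

With $G=c=1$ and $d\Sigma^2$ the metric of the unit sphere, we write

$$
ds^2=g_{tt}dt^2+g_{rr}dr^2+g_{\theta\theta}d\Sigma^2=N^2\left(-dt^2+dx^2+h^2d\Sigma^2\right). \tag{1}
$$

Thus $N^2=-g_{tt}$, $dx=\sqrt{-g_{rr}/g_{tt}}\,dr$, and $R=Nh$ is the areal radius. Light rays are geodesics of the optical metric $dx^2+h^2d\Sigma^2$. In a region $x>x_0$ containing the emitters and the received rays, we assume:

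**(A1)** $N$ and $h$ are smooth and positive, $dh/dx>0$, and $dh/dx=1+O(x^{-\delta})$ at infinity for some $\delta>0$.

**(A2)** $dh/dx$ is not identically $1$ on any half-line $[x,\infty)$.

Condition (A1) says that the region contains no photon sphere and that the optical metric is asymptotically flat. Condition (A2) excludes only an exactly flat optical exterior. It holds whenever $dh/dx=1-2M/x+o(1/x)$ with $M\neq0$. We regard $\mu=dx/dh$ as a function of $h$.

The observer is at infinity in a fixed direction and may recede with an unknown constant redshift $z_0$. We normalize $t$ to run at the rate of the observer's clock. This absorbs $z_0$, so that an asymptotically flat metric has $N\to(1+z_0)^{-1}$.

## III. Timelike and null geodesics

### A. Massive emitters

An orbit lies in a plane whose normal makes an angle $\iota\in(0,\pi/2]$ with the line of sight. We put $s=\sin\iota$ and measure the azimuth $\varphi$ from the near conjunction, in the direction of motion. The angle $\psi$ between the emitter's position and the direction of the observer obeys

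$$
\cos\psi=s\cos\varphi,\qquad \pi/2-\iota\le\psi\le\pi/2+\iota. \tag{2}
$$

A dot denotes $d/d\tau$, where $\tau$ is the emitter's proper time. A geodesic with specific energy $E$ and angular momentum $L>0$ satisfies

$$
\dot t=\frac{E}{N^2},\qquad \dot\varphi=\frac{L}{R^2},\qquad N^2\dot x^2=E\dot t-L\dot\varphi-1. \tag{3}
$$

Suppose that it oscillates between $x_p$ and $x_a>x_p$, with $\tau=0$ at a periapsis. Introduce the phases $\alpha=\omega_r\tau$ and $w=\omega_\varphi\tau+\varphi(0)$, where $\omega_r$ and $\omega_\varphi$ are the radial and mean azimuthal frequencies. Then

$$
x=x(\alpha),\qquad t=U\tau+\hat t(\alpha),\qquad \varphi=w+\hat\varphi(\alpha). \tag{4}
$$

Here $U$ is the mean of $\dot t$. The three functions of $\alpha$ are $2\pi$-periodic, with $x$ even and $\hat t,\hat\varphi$ odd.

The function $\hat t$ is not constant. Indeed, $E^2=N^2+L^2/h^2$ at both turning points, where $h$ takes different values. Hence $N$, and so $\dot t$, also takes different values there.

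### B. Light rays

Consider a ray leaving the radius $x$ at an angle $\xi$ to the outward direction in the static frame. Its impact parameter is $b=h\sin\xi$, where $h=h(x)$. Let $\Psi(x,\xi)$ be the angle that it sweeps on its way to infinity. For an outward ray ($\xi<\pi/2$),

$$
\Psi=\Psi_{\rm out}(b)=b\,I(b^2),\qquad I(\zeta)=\int_h^\infty\frac{\mu(\eta)\,d\eta}{\eta\sqrt{\eta^2-\zeta}}. \tag{5}
$$

For an inward ray that turns and escapes,

$$
\Psi=\Psi_{\rm out}(b)+2b\int_b^h\frac{\mu(\eta)\,d\eta}{\eta\sqrt{\eta^2-b^2}}. \tag{6}
$$

The ray reaches the observer when $\Psi=\psi$. At every radius visited by an emitter we assume:

**(A3)** $\Psi$ grows from $0$ to $\pi/2+\iota$ with $\partial_\xi\Psi>0$, and the observer records this direct image.

**(A4)** $\Psi(x,\pi/2)>\pi/2-\iota$, so that some received rays are outward.

Both conditions on $\Psi$ hold for every $\iota>0$ if $d^2h/dx^2\geq0$ and $x_0$ is a photon sphere. In that case $\mu\geq1$ and $\mu$ is nonincreasing. The angle swept from a turning point,

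$$
\Psi_t(b)=\int_1^\infty\frac{\mu(bv)\,dv}{v\sqrt{v^2-1}},
$$

is then at least $\pi/2$, is nonincreasing in $b$, and diverges at the photon sphere. Moreover, $d\Psi_{\rm out}/db>0$, inward rays sweep $2\Psi_t-\Psi_{\rm out}$, and $\partial_\xi\Psi=\mu$ at $\xi=\pi/2$. These facts give (A3) and (A4).

Let $T(x,\psi)$ be the optical length of the received ray up to a sphere $x=x_d$, minus $x_d$, in the limit $x_d\to\infty$. It is smooth by (A3), and the first variation of arc length gives

$$
dT=-\cos\xi\,dx+b\,d\psi. \tag{7}
$$

### C. Analytic properties of the swept angle

Fix the emission radius. The following two lemmas use only outward rays.

**Lemma 1.** *Given $h$, the values of $\Psi_{\rm out}$ on an open interval of $b$ determine $\mu$ on $[h,\infty)$.*

*Proof.* The function $I$ is holomorphic in $\mathbb D=\mathbb C\setminus[h^2,\infty)$, so it is determined there. Its Taylor coefficients at $0$ are nonzero multiples of the moments $\int_h^\infty\mu\,\eta^{-2n-2}d\eta$, $n\geq0$. Polynomials in $\eta^{-2}$ are dense in $C[0,h^{-2}]$, so these moments determine the finite measure $\mu\,d\eta/\eta^2$. ∎

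With $\zeta=b^2$, define

$$
K=\cos\Psi,\quad S=\frac{\sin\Psi}{b},\quad W=\sqrt{h^2-\zeta},\quad Y=\frac KS=b\cot\Psi,\quad D=Y-W. \tag{8}
$$

The functions $K$ and $S$ are entire in $(\zeta,I)$, hence holomorphic in $\mathbb D$. The function $Y$ is meromorphic there, and

$$
S^2(Y^2+\zeta)=1. \tag{9}
$$

We need two further properties.

*Boundedness.* Near any real $\zeta_0\neq h^2$, the functions $K$, $S$ and their first derivatives are bounded in $\mathbb D$. Only $\zeta_0>h^2$ needs an argument. With $v=\eta^2$ and a smooth cutoff, the singular part of $I$ is $\int m(v)(v-\zeta)^{-1/2}dv$, where $m$ is smooth and compactly supported in $(h^2,\infty)$. Integration by parts shows that its derivative has the same form, with $dm/dv$ in place of $m$. Both integrals are bounded because $|v-\zeta|^{-1/2}\le|v-\operatorname{Re}\zeta|^{-1/2}$.

*Asymptotics.* For $b=i\beta$ with $\beta\to+\infty$, dominated convergence in Eq. (5) gives

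$$
\frac{\Psi}{i}=\ln\frac{2\beta}{\rho}+o(1),\qquad \rho=h\exp\left[-\int_h^\infty(\mu-1)\frac{d\eta}{\eta}\right]>0 .
$$

Since $Y>0$ on this half-line and $Y^2-W^2=S^{-2}-h^2$, it follows that

$$
K\to\infty,\qquad S\to\frac1\rho,\qquad W\to\infty,\qquad WD\to\frac{\rho^2-h^2}{2}. \tag{10}
$$

**Lemma 2.** *Assume (A1) and (A2), and consider any open interval of outward rays.*

*(a) If $C_1WD+C_2D^2=C_3$ on this interval, with real constants $C_j$, then $C_1=C_2=C_3=0$.*

*(b) $T$ is not a polynomial in $\cos\psi$ on this interval.*

*Proof.* (a) First, $D\not\equiv0$. Otherwise Eq. (9) would give $\Psi=\arcsin(b/h)$, and Lemma 1 would give $\mu\equiv1$, against (A2).

The assumed relation extends to $\mathbb D$. If $C_1=0\neq C_2$, then $D$ is constant, and Eq. (10) forces $D\equiv0$. It remains to exclude $C_1\neq0$, that is,

$$
WD+\kappa_1D^2=\kappa_2 .
$$

By Eq. (10), $2\kappa_2=\rho^2-h^2$. Also $\kappa_2\ne0$, because neither $D$ nor $W+\kappa_1D$ vanishes identically.

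If $\kappa_1=0$, Eq. (9) becomes $S^{-2}=\rho^2+\kappa_2^2/(h^2-\zeta)$. Then $S$ is unbounded near $\zeta_0=h^2+\kappa_2^2/\rho^2$, which is impossible.

If $\kappa_1\neq0$, then

$$
(W+2\kappa_1D)^2=\zeta_0-\zeta,\qquad \zeta_0=h^2+4\kappa_1\kappa_2\neq h^2 .
$$

As $\zeta\to\zeta_0$ from the upper half-plane, $Y$ stays bounded while $|dY/d\zeta|\to\infty$. But Eq. (9) then keeps $S$ away from zero, so $dY/d\zeta=(dK/d\zeta-Y\,dS/d\zeta)/S$ is bounded. This is a contradiction.

(b) If $T$ were such a polynomial, $b=\partial_\psi T$ would give $S\,\Pi(K)=1$ for some polynomial $\Pi$. By Eq. (10), $\Pi$ is constant, and so is $S$. Then $2WD+D^2=S^{-2}-h^2$ is constant, contradicting (a). ∎

## IV. Frequency shift along the orbit

A signal emitted at time $t$ arrives at $t_o=t+T$, up to a constant, and $1+z=dt_o/d\tau$. Equations (2) and (7) give the exact shift at any phase and inclination:

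$$
1+z=\dot t-\dot x\cos\xi+\dot\varphi\,\frac{b\,s\sin\varphi}{\sin\psi}. \tag{11}
$$

For circular orbits this has the familiar form used in disk imaging [16]. With $\dot x=0$, $s=1$ and $\xi=\pi/2$, it reduces to $1+z_{1,2}=\dot t\pm h\dot\varphi$, which is the main formula of Ref. [4]. The function $g_{rr}$ drops out of those two values. It enters the rest of the curve through the relation between $\xi$ and $\psi$.

Our data are the function $z(t_o)$, for an emitter of known rest frequency and with an arbitrary origin of time. They determine $\tau=\int dt_o/(1+z)$, the constant $U=\lim t_o/\tau$, and the residual $t_o-U\tau$.

For the orbit (4), the residual is, up to a constant, the value along the orbit of a continuous function on a torus:

$$
F(\alpha,w)=\hat t(\alpha)+T\big(x(\alpha),\psi\big),\qquad \cos\psi=s\cos\big(w+\hat\varphi(\alpha)\big). \tag{12}
$$

In the language of pulsar timing [17], $\hat t$ is the Einstein delay and $T$ is the sum of the Roemer and Shapiro delays. Two properties of $F$ hold for every metric in our class.

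First, $T$ is even in $\varphi$ and strictly increasing on $0<\varphi<\pi$. So on each circle $\alpha=\text{const}$, the function $F$ has a unique minimum, at $\varphi=0$. Its Fourier series in $w$ is

$$
F=\hat t(\alpha)+\sum_{n\in\mathbb Z}A_n(\alpha)\,e^{in[w+\hat\varphi(\alpha)]},\qquad A_n=A_{-n}\in\mathbb R,\qquad A_1<0. \tag{13}
$$

Second, the parities in Eq. (4) give

$$
F(\alpha,w)-F(-\alpha,-w)=2\hat t(\alpha). \tag{14}
$$

## V. The metric from the frequency shift

### A. One eccentric emitter

**Theorem 1.** *Consider spacetimes and bound eccentric geodesics that satisfy (A1)–(A4), with $\omega_\varphi/\omega_r$ irrational and $R$ strictly increasing on $[x_p,x_a]$. Within this class, the curve $z(t_o)$ determines $\omega_r$, the functions $\dot t(\alpha)$ and $\dot\varphi(\alpha)$, the inclination, and the metric between periapsis and apoapsis. With $\alpha\in(0,\pi)$ as radial coordinate, the metric is*

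$$
\boxed{\;ds^2=-\frac{E}{\dot t}\,dt^2+\frac{E\dot t-L\dot\varphi-1}{\omega_r^2}\,d\alpha^2+\frac{L}{\dot\varphi}\,d\Sigma^2\;} \tag{15}
$$

*where, with subscripts $p$ and $a$ denoting $\alpha=0$ and $\alpha=\pi$,*

$$
E=\frac{\dot\varphi_p-\dot\varphi_a}{\dot t_a\dot\varphi_p-\dot t_p\dot\varphi_a},\qquad L=\frac{\dot t_p-\dot t_a}{\dot t_a\dot\varphi_p-\dot t_p\dot\varphi_a}. \tag{16}
$$

Describing orbital signals on a torus is standard [18]. The difficulty is that a time series does not label its frequencies. Another spacetime might produce the same curve with an integer combination of $\omega_r$ and $\omega_\varphi$ as its radial frequency. The next lemma will exclude this.

**Lemma 3.** *Under the hypotheses of Theorem 1, suppose that*

$$
F(\alpha+y_1,w+y_2)-F(\alpha,w)=g_1(\alpha)+g_2(k\alpha+mw), \tag{17}
$$

*where $k,m$ are integers, $m\neq0$, and $g_1,g_2$ are continuous and $2\pi$-periodic. Then $y_1=y_2=0$ modulo $2\pi$.*

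*Proof.* A prime denotes $d/d\alpha$. Put

$$
\chi=\hat\varphi(\alpha)-k\alpha/m,\qquad \Delta=y_2+\hat\varphi(\alpha+y_1)-\hat\varphi(\alpha),
$$

so that $\Delta'=\chi'(\alpha+y_1)-\chi'(\alpha)$. Since $\chi'=L/(\omega_rR^2)-\text{const}$, the function $\chi'$ is even and strictly decreasing on $[0,\pi]$. It is therefore invariant under no nontrivial shift, and it has at most two zeros on the circle. If it has two, its signs on the two arcs between them are opposite.

For $n\geq1$, the coefficient of $e^{inw}$ in Eq. (17) gives

$$
A_n(\alpha+y_1)\,e^{in\Delta}-A_n(\alpha)=d_n\,e^{-in\chi}, \tag{18}
$$

with constants $d_n$ that vanish unless $m$ divides $n$.

Suppose first that $\Delta'\equiv0$. Then $y_1=0$, and the case $n=1$ reads $A_1e^{i\chi}(e^{iy_2}-1)=d_1$. As $A_1<0$ and $\chi$ is not constant, $y_2=0$.

Now suppose that $\Delta'\not\equiv0$, so that $y_1\ne0$. Let $J$ be a maximal arc on which $\Delta'\neq0$. It has two distinct endpoints, because $\Delta'$ has zero mean.

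Assume that $d_n=0$ for all large $n$. The imaginary part of Eq. (18) then gives $A_n(\alpha+y_1)\sin n\Delta=0$, so $A_n(\alpha+y_1)=0$ on $J$ for all large $n$. At the corresponding radii $T$ is a polynomial in $\cos\varphi$, hence in $\cos\psi$. This contradicts Lemma 2(b) and (A4).

Thus $d_n\neq0$ for infinitely many $n$. For each such $n$, the left side of Eq. (18) is real wherever $n\Delta\in\pi\mathbb Z$, so $n\chi\in\arg d_n+\pi\mathbb Z$ there. Between consecutive such points of $J$, the function $\Delta$ changes by $\pm\pi/n$ and $\chi$ by an integer multiple of $\pi/n$. By the mean value theorem, $d\chi/d\Delta$ takes an integer value between them. Letting $n\to\infty$, we find that this continuous function is an integer on a dense subset of $J$. It is therefore a constant integer $j$, and

$$
\chi'(\alpha)=j\Delta',\qquad \chi'(\alpha+y_1)=(j+1)\Delta'\qquad\text{on }J. \tag{19}
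$$

Both sides vanish at the endpoints of $J$. These endpoints are thus the two zeros of $\chi'$, and the shift by $y_1$ permutes them. As $y_1\neq0$, it interchanges them, and so it interchanges the two arcs between them. Hence $\chi'(\alpha)\chi'(\alpha+y_1)<0$ on $J$. But Eq. (19) makes this product equal to $j(j+1)\Delta'^2\geq0$, a contradiction. ∎

*Proof of Theorem 1.* Let a second configuration, marked by tildes, produce the same curve.

*Step 1: the torus.* The orbit is equidistributed on the torus. The frequencies present in the residual are therefore the numbers $n_1\omega_r+n_2\omega_\varphi$ for which the Fourier coefficient of $F$ at $(n_1,n_2)$ is nonzero. These pairs generate $\mathbb Z^2$. Otherwise $F$ would be invariant under a nontrivial translation, contradicting Lemma 3 with $g_1=g_2=0$.

The same holds for $\tilde F$, so the two frequency pairs are related by a matrix in $GL(2,\mathbb Z)$. Since the orbit is dense, there is an affine identification of the two tori under which $\tilde F=F+\text{const}$. In particular, $\tilde\alpha=k\alpha+mw+\text{const}$ with coprime integers $k,m$.

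*Step 2: the radial phase.* Write $P=(\alpha,w)$. The reflection $(\tilde\alpha,\tilde w)\mapsto(-\tilde\alpha,-\tilde w)$ has the form $P\mapsto y-P$ for some $y$. Equation (14) for the two configurations reads

$$
F(P)-F(-P)=2\hat t(\alpha),\qquad F(P)-F(y-P)=2\tilde{\hat t}(\tilde\alpha).
$$

Subtracting and replacing $P$ by $-P$ gives Eq. (17) with $g_1=-2\hat t$. If $m\neq0$, Lemma 3 yields $y=0$, so $2\hat t(\alpha)=g_2(k\alpha+mw)$ identically. Varying $w$ shows that $\hat t$ is constant, which is false. Hence $m=0$, and positivity of the radial frequencies gives $k=1$.

*Step 3: the orbit.* The circles of constant radial phase now coincide, and $\tilde w=\pm w+\text{const}$ on each. Both azimuths vanish at the unique minimum of $F$ on such a circle, so $\tilde\varphi=\pm\varphi$. Both increase with $\tau$, so $\tilde\varphi=\varphi$. Periapsis is the unique maximum of $\dot\varphi$, and hence $\tilde\alpha=\alpha$. The two origins on the torus therefore agree, and Eq. (14) gives the same $\hat t$. Thus $\dot t(\alpha)$ and $\dot\varphi(\alpha)$ are determined.

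*Step 4: the metric.* At both turning points, Eq. (3) gives $E\dot t-L\dot\varphi=1$. This linear system for $E$ and $L$ is nonsingular, since $\dot\varphi/\dot t=L/(Eh^2)$ differs at the two points. Its solution is Eq. (16). Equation (3) now gives $N^2$, $R^2$ and $N^2dx^2$, which is Eq. (15).

Finally, $T=F-\hat t$ is known, up to a constant, as a function of $x$ and $\varphi$. Evaluating Eq. (7) at $\varphi=\pi/2$ gives

$$
\sin\iota=\left.\frac{\partial_\varphi T}{h\sqrt{1-(\partial_xT)^2}}\right|_{\varphi=\pi/2}. \tag{20}
$$

This completes the proof. ∎

### B. A disk of circular emitters

We return to the circular orbits of Ref. [4]. Let $\lambda$, ranging over an open interval, label emitters with smooth radius $x(\lambda)$, angular velocity $\Omega(\lambda)=d\varphi/dt>0$ and inclination $\iota(\lambda)$. Assume $X=dx/d\lambda\neq0$. The disk may be warped, and nongravitational forces may help to support it. Normalization of the four-velocity gives

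$$
U^{-2}=N^2(1-\Omega^2h^2). \tag{21}
$$

**Theorem 2.** *Among such disks and spacetimes satisfying (A1)–(A4), the curves $z_\lambda(t_o)$ determine $\Omega$, $\iota$, $h$, $N$ and $X$ as functions of $\lambda$. They therefore determine the metric throughout the radial range of the disk. No relative phases between the curves are needed.*

*Proof.* Each residual equals $T$ up to a constant and has one minimum per revolution, at $\varphi=0$. So each curve gives $U$, $\Omega$, and

$$
f(\lambda,c)=T(x,\psi)-T(x,\pi/2),\qquad c=\cos\varphi\in(-1,1).
$$

Put $p=\partial_cf$ and $q=\partial_\lambda f$, which are observable. Also put $\sigma=d\ln s/d\lambda$ and $a=dT(x(\lambda),\pi/2)/d\lambda$. Equations (2) and (7) give

$$
p=-\frac{sb}{\sin\psi},\qquad q=-X\cos\xi+\sigma cp-a. \tag{22}
$$

Eliminating $\xi$ by means of $b=h\sin\xi$, we obtain

$$
(s^{-2}-c^2)\,p^2+\frac{h^2}{X^2}\,(q+a-\sigma cp)^2=h^2. \tag{23}
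$$

A second configuration with the same curves satisfies Eq. (23) with the same $p$ and $q$ but with tilded parameters. Fix $\lambda$ and restrict to the outward rays of the first configuration. On these rays,

$$
cp=-Y,\qquad p^2=s^2(h^2-W^2+Y^2),\qquad q=-XW/h-\sigma Y-a .
$$

The tilded equation becomes

$$
(B_0+B_1W+B_2Y)^2+(1+\varepsilon)(h^2-W^2)+\varepsilon Y^2=\tilde h^2, \tag{24}
$$

where

$$
1+\varepsilon=\frac{s^2}{\tilde s^2},\qquad B_0=\frac{\tilde h(a-\tilde a)}{\tilde X},\qquad B_1=\frac{\tilde hX}{h\tilde X},\qquad B_2=\frac{\tilde h(\sigma-\tilde\sigma)}{\tilde X}.
$$

Continue Eq. (24) to $b=i\beta$ and let $\beta\to\infty$. By Eq. (10), $Y=W+O(1/W)$, so $[B_0+(B_1+B_2)W]^2-W^2$ must stay bounded. Hence $B_0=0$ and $B_1+B_2=\pm1$. Substituting $Y=W+D$, we find

$$
2(\varepsilon\pm B_2)\,WD+(\varepsilon+B_2^2)\,D^2=\tilde h^2-(1+\varepsilon)h^2 .
$$

By Lemma 2(a), both coefficients and the right side vanish. The two coefficients give $\varepsilon+\varepsilon^2=0$, and $\varepsilon>-1$ forces $\varepsilon=0$. Therefore $\tilde s=s$, $B_2=0$, $\tilde h=h$ and $\tilde X=\pm X$.

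This holds for every $\lambda$. Since $h$ increases with $x$ in both spacetimes, $\tilde X=X$. Equation (21) then gives $\tilde N=N$. ∎

For geodesic emitters with $d\Omega/d\lambda\neq0$, the reconstruction can be made explicit. A circular orbit is geodesic exactly when the right side of Eq. (21) is stationary in $x$ at fixed $\Omega$. Differentiating Eq. (21) along the disk therefore gives

$$
\gamma\equiv\frac{d\ln U}{d\ln\Omega}=\frac{\Omega^2h^2}{1-\Omega^2h^2},\qquad -g_{tt}=\frac{1+\gamma}{U^2},\qquad g_{\theta\theta}=\frac{\gamma}{U^2\Omega^2}. \tag{25}
$$

The first relation is the test-particle form of the first law of orbital mechanics [19]. In the Schwarzschild metric $\gamma=M/(r-3M)$, and Eq. (25) returns $1-2M/r$ and $r^2$.

Suppose also that the tangential ray is received, that is, $\Psi(x,\pi/2)<\pi/2+\iota$. We have $(s^{-2}-c^2)p^2=b^2\le h^2$, with equality only on that ray. Hence

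$$
\frac1{\sin^2\iota}=\min_c\left(c^2+\frac{h^2}{p^2}\right). \tag{26}
$$

This gives $s$, and hence $\sigma$. Let $c_*$ be the minimizer and put $Z=q-\sigma cp$. For any $c\neq c_*$, Eq. (22) yields the remaining metric function:

$$
g_{rr}\,dr^2=\frac{1+\gamma}{U^2}\,\frac{[Z(c)-Z(c_*)]^2}{1-(s^{-2}-c^2)p^2/h^2}\,d\lambda^2. \tag{27}
$$

The right side must be independent of $c$, which provides a null test of the assumptions at every radius.

### C. The full information content of the curves

**Corollary.** *In the setting of either theorem, the curves determine $h(x)$, up to a translation of $x$, on the whole region crossed by the received rays. This region extends to infinity. The curves place no constraint on $N$ outside the closed radial range of the emitters, or on $h$ below the region crossed by the rays.*

*Proof.* The proofs above determine $b$ and $\cos\xi$ as functions of $\psi$ at each interior emission radius. In Theorem 1 they follow from Eq. (7). In Theorem 2 they follow from Eq. (22), since $B_0=0$ gives $\tilde a=a$.

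Lemma 1 then determines $\mu$ on $[h,\infty)$. If inward rays are received, their impact parameters fill an interval with upper endpoint $h$. Equation (6) is an Abel equation for $\mu$ on that interval, whose solution is unique, as in the classical Herglotz–Wiechert inversion [20].

Conversely, the curves are computed from the emitters' motion, from $N$ on their radial range, and from $h$ along the received rays. Changing the metric elsewhere leaves them unaltered. ∎

Theorem 2 fails for a face-on disk, whose curves are constant. It also fails without (A2). If $h=x$, then $T=-xs\cos\varphi$. For a constant $\kappa>1$ with $\kappa\Omega x<1$, the replacement

$$
x\to\kappa x,\qquad s\to s/\kappa,\qquad N^2\to N^2\,\frac{1-\Omega^2x^2}{1-\kappa^2\Omega^2x^2}
$$

preserves every curve. Thus, for emitters not assumed to be geodesic, light bending is what removes the degeneracy between size and inclination.

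## VI. Application to black holes in conformal gravity

Consider $ds^2=\mathcal C(r)\,ds^2_{\rm Schw}$ with $M>0$, where $\mathcal C$ is any smooth positive function on $r>3M$. This class includes the nonsingular black holes of Ref. [21] and those studied in Ref. [4]. With $u=\sqrt{1-2M/r}$,

$$
h=\frac ru,\qquad h_x\equiv\frac{dh}{dx}=\frac{3u^2-1}{2u}. \tag{28}
$$

The function $h_x$ increases from $0$ at $r=3M$ to $1$ at infinity. By Sec. III B, conditions (A1)–(A4) hold for the direct image at every nonzero inclination. Theorem 2 therefore applies, and so does Theorem 1 for nonresonant orbits on which $r^2\mathcal C$ is strictly increasing.

Either theorem supplies $N$, $h$ and $h_x$ from the observations. Solving Eq. (28), we obtain

$$
u=\frac{h_x+\sqrt{h_x^2+3}}{3},\qquad r=hu,\qquad M=\frac{hu(1-u^2)}{2},\qquad \mathcal C=\frac{N^2}{u^2}. \tag{29}
$$

For a receding source, these formulas return $(1+z_0)r$, $(1+z_0)M$ and $\mathcal C/(1+z_0)^2$.

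The mass formulas of Ref. [4] require the emitter radius and the form of the conformal factor, whereas Eq. (29) requires neither. Its value of $M$ is constant across the observed region exactly when Eq. (28) holds there with a single mass. This tests the conformally Schwarzschild hypothesis itself.

For the factor $\mathcal C=(1-l^2/r^2)^{2\nu}$ of Ref. [4], with $0<l\le 3M$ and $\nu>0$,

$$
\left(\frac{d\ln\mathcal C}{d\ln r}\right)^{-1}=\frac1{4\nu}\left(\frac{r^2}{l^2}-1\right). \tag{30}
$$

The left side is unaffected by $z_0$ and is linear in $r^2$. Its intercept and slope give $\nu$ and $(1+z_0)l$. The measured value of $\mathcal C/(1+z_0)^2$ then gives $z_0$. One redshift curve thus determines $M$, $l$, $\nu$, $z_0$ and $\iota$.

## VII. Discussion and final remarks

We have shown that frequency shifts alone determine a general static and spherically symmetric metric wherever the emitters move, and its conformal class wherever their light travels. A single nonresonant eccentric geodesic is enough, and the metric is then given by Eq. (15). For circular orbits, the full curves supply the inclination and the function $g_{rr}$, which the tangential redshift and blueshift cannot detect. Since no field equations enter, the Einstein tensor of the reconstructed metric can be compared with any proposed theory or matter model.

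These are uniqueness theorems for exact data. Theorem 1 uses the curve over unlimited time, and Theorem 2 uses complete revolutions of a continuum of emitters. We have not derived error bounds for finite or noisy observations. The formulas involve derivatives of the data, and the outward extension in Lemma 1 rests on analytic continuation, so practical use will require regularization. Emitters with short orbital and precession periods, such as a pulsar close to a black hole, are better suited to the method than S2 or the known megamasers.

Quantitative stability estimates and the extension to rotating black holes, where a generic orbit has three frequencies, remain open.
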